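# Implementability of Global Protocols modulo Control Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global protocol that has no distributed implementation often acquires one when participants may attach control data to their messages. Sufficient conditions for such an implementation to exist without deadlocks have been studied for over twenty years. We settle the corresponding decision problem. With finitely many data values it is undecidable, already for six participants and for protocols that are both directed choice global types and locally cooperative message sequence charts. No algorithm can even separate the protocols that need at most one extra bit on one message from those for which no finite amount of data suffices. This holds over every FIFO network whose queues each have a single writer. In contrast, for unbounded data determined by the sender's history, we give a coherence condition that characterizes implementability of sender-driven protocols over peer-to-peer networks, and prove it decidable. If unbounded data may also carry guesses, undecidability returns.

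**Keywords:** global protocols, message sequence charts, multiparty session types, communicating state machines, control data

## 1 Introduction

A global protocol lists the message exchanges of a distributed system in a single specification. It is implementable if local machines, one per participant, can produce exactly the specified behaviors without deadlock. Li and Wies [19], building on [18], show that when each choice belongs to one sender, implementability reduces to *coherence conditions*. These compare pairs of histories that a participant cannot tell apart. Their proofs use only a few abstract facts about the network, partly because violations can be exhibited on synchronous executions. For finite protocols over the standard networks, the problem is co-NP-complete.

That theory takes message contents as given. In practice, a designer who finds a participant short of information adds a field to an existing message. Genest, Muscholl, Seidl and Zeitoun [13] studied this more liberal notion for high-level message sequence charts (HMSCs): messages may carry *tags* from a finite set, but no messages may be added. If deadlocks are tolerated, every globally cooperative HMSC is implementable in this way [11, 13].

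Deadlock-free implementations are known for local-choice HMSCs [13] and controllable-choice HMSCs [8], and for regular specifications when several initial states are allowed [3]. To our knowledge, it has remained open whether their existence is decidable for globally cooperative HMSCs, or for global types; see [5] for a recent account of the area. Without tags, both problems are decidable [18, 20].

We answer this question by carrying the method of Li and Wies over to tagged messages. For sender-driven protocols on the peer-to-peer FIFO network, we obtain the following classification.

| Implementation | Finitely many tags | Arbitrary tags |
|---|---|---|
| deterministic | undecidable (Corollary 6.5) | decidable (Theorem 5.4) |
| nondeterministic | undecidable (Corollary 6.5) | undecidable (Theorem 7.2) |

*Contributions.*

- We prove a form of Send Coherence that holds for every choice of tags, using two facts about the network (§4).
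- We characterize deterministic implementability with arbitrary tags by one condition on pairs of branches, and decide that condition (§5).
- We prove that implementability with finitely many tags is undecidable for locally cooperative, directed choice protocols. The result covers peer-to-peer and senderbox networks of any capacity (§6).
- We show that it is undecidable whether such a protocol has a deterministic finite-state implementation when deadlocks are allowed, and we settle the case of unbounded guesses (§7).

## 2 Motivating Examples

Write $p\to q:m$ for the exchange of a message $m$, and consider

$$\textstyle\sum_{i\in\{0,1\}} (p\to q:i)\,(q\to r:m)\,(r\to p:i).$$

Participant $r$ sees the same message in both branches but must reply differently. The protocol becomes implementable when $q$ tags $m$ with $i$.

Now consider

$$\textstyle(p\to r:m)\sum_{i\in\{0,1\}} (p\to q:i)\,(r\to r':i).$$

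No record of the past helps $r$, because its send does not causally depend on the choice of $p$. A guess does help: $p$ can decide early and announce its decision on $m$. This separates the two rows of the table.

To separate the columns, let two independent participants stream words $X$ and $Y$ to $p$ and $q$ respectively. Then $p$ sends one message to $q$, and $q$ must report whether $X=Y$. Tagging that message with $X$ works, and no finite tag set does.

Our undecidability proof refines the last example. A third observer checks that $X$ and $Y$ are related letter by letter, which may make equality testable with one bit. That observer can send tags too, so we neutralize it by hiding from it which positions matter.

## 3 Preliminaries

*Words and charts.* Fix a finite set $\mathcal P$ of participants. An *interaction* $p\to q:m$, with $p\ne q$, consists of a send event of $p$ and a receive event of $q$. For a word $\beta$ of interactions, $\mathrm{split}(\beta)$ replaces each interaction by its send followed by its reception. For a word $w$ of events, $w|_p$ is the subword of events of $p$. The *chart* of $w$ is $(w|_p)_{p\in\mathcal P}$, and the chart of $\beta$ is that of $\mathrm{split}(\beta)$. We say that $w$ *agrees with* $\beta$ if every $w|_p$ is a prefix of $\mathrm{split}(\beta)|_p$.

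*Global protocols.* A *protocol* is a deterministic finite automaton over interactions with three properties:

- All transitions leaving a state have the same sender, called the sender of that state.
- Final states have no outgoing transitions.
- Every state lies on a path from the initial state to a final state.

Accepted words are called *runs*. A protocol has *directed choice* if the transitions leaving a state also share their receiver. It then unfolds into a global type with directed choice.

**Lemma 3.1.** *If $\beta$ labels a path from the initial state and $\mathrm{split}(\beta)$ agrees with a run $\rho$, then $\beta$ is a prefix of $\rho$.*

*Proof.* Suppose that $\beta$ continues beyond the longest common prefix. The state reached there is not final, so $\rho$ continues too, with the same sender. That sender's next event is the same in both words, and it determines the next interaction. This contradicts maximality. ∎

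An HMSC is a finite graph whose nodes are labeled by charts, so every protocol can be read as one. It is *locally cooperative* if each node, and each pair of consecutive nodes, has a connected undirected communication graph. It is *globally cooperative* if every loop does. The first property implies the second [13].

*Networks.* As in [19], a network assigns to each set of message values a prefix-closed language of *compliant* event words.

**Definition 3.2 (Orderly network).** A network is *orderly* if it satisfies the following.

- **(N1)** Every word $\mathrm{split}(\beta)$ is compliant.
- **(N2)** In a compliant word, the sequence of values that $q$ receives from $p$ is a prefix of the sequence that $p$ sends to $q$.
- **(N3)** A compliant word that agrees with $\beta$ has a compliant extension with the chart of $\beta$.

Property N1 is one of the channel compliance facts of [19], and N3 is their strong form of prefix extensibility.

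**Lemma 3.3.** *Assign each ordered pair of participants to a FIFO queue of positive or infinite capacity. If each queue has only one writer, the network is orderly.*

The proof is in Appendix A.1. Examples are the senderbox network, with one queue per sender, and **p2p**, with one unbounded queue per ordered pair.

## 4 Implementability modulo control data

**Definition 4.1 (Tagged system).** A *system* with tag set $D$ consists of:

- for each $p$, a possibly infinite transition system $T_p$ over the events of $p$, with values $(m,d)$ for $d\in D$;
- a finite set $I$ of initial tuples of states, and a set of final tuples.

An *execution* is a compliant word $w$ together with a path labeled $w|_p$ in each $T_p$, the paths starting from a common initial tuple. It is *complete* if it ends in a final tuple and every message sent has been received.

Unless we say otherwise, $|I|=1$. A system is *deterministic* if each state has at most one transition for each untagged send and at most one for each tagged reception. Participants may then choose among branches, but their histories determine their tags. Acceptance is *local* if the final tuples form a product set.

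**Definition 4.2 (Implementability).** A system *implements* a protocol if it satisfies:

1. *Fidelity:* the charts of complete executions, with tags erased, are exactly the charts of runs.
2. *Deadlock freedom:* every execution extends to a complete one.

This is the usual notion for HMSCs [8]. Appendix A.5 treats the variant used in [19]. By N2, every complete execution of an implementation has the chart of a tagged version of a run.

Send Coherence in [19] requires indistinguishable histories to offer the same sends. With tags, a participant may have committed in advance to some of its options. The following weaker statement survives.

**Lemma 4.3 (Tagged Send Coherence).** *Consider an implementation, with any finite $I$, over a network satisfying N1 and N2. Take an execution on $\mathrm{split}(\beta)$, where the erasure of $\beta$ leads to a non-final state $s$ with sender $p$. Then:*

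1. *The current state of $p$ has an outgoing send.*
2. *If it has a send of $(m,d)$ to $q$, then $p\to q:m$ labels a transition from $s$. After that send, $q$ can receive the message at once.*

*Proof.* For (1), complete the execution. By Lemma 3.1, the resulting run extends the erasure of $\beta$. Its next interaction has sender $p$, so the next event of $p$ is a send.

For (2), append the send, which N1 permits, and complete the execution. The resulting run extends the erasure of $\beta$, and its next interaction must be $p\to q:m$. Hence the next event of $q$ is a reception from $p$. By N2 its value is $(m,d)$, and by N1 it may occur immediately. ∎

## 5 Characterization for unbounded data

In this section the network is p2p and systems are deterministic. The most that a participant can learn is its causal past. Events that do not causally depend on a choice must therefore remain possible however that choice is resolved.

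A *cut* of a word $\beta$ of interactions is a tuple $v=(v_p)_p$ of prefixes of the words $\mathrm{split}(\beta)|_p$, in which no participant receives more messages from another than the latter sends to it. Equivalently, $v$ contains the send of each of its receptions. The cuts of $\beta$ are the charts of the compliant words that agree with $\beta$. A participant $p$ is *idle* in $v$ if $v_p$ is empty.

**Definition 5.1 (Choice Coherence).** A protocol is *choice coherent* if the following holds for every state $s$ and all transitions $x,x'$ leaving $s$. If $v$ is a cut of a path beginning with $x$, and the sender of $s$ is idle in $v$, then $v$ is also a cut of a path beginning with $x'$.

**Theorem 5.2 (Preciseness).** *A protocol has a deterministic implementation with arbitrary tags over p2p if and only if it is choice coherent. In that case local acceptance suffices.*

*Proof of necessity.* Let $\beta$ lead to $s$, let $p$ be the sender of $s$, and let $v$ be a cut of $x\gamma$ in which $p$ is idle. We may assume that $\beta x\gamma$ is a run. Restrict a complete execution for this run to the events of $\beta$ and $v$. Listed in synchronous order, these events form an execution $E$.

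Some run begins with $\beta x'$. By determinism, its execution uses the same tags and local paths on $\beta$ as $E$ does. Since $p$ is idle in $v$, the send of $x'$ can be appended to $E$. Complete the result. By Lemma 3.1 we obtain a run $\beta x'\gamma'$, and $v$ is a cut of $x'\gamma'$. ∎

For sufficiency we use a canonical implementation that tags each message with its sender's entire history. Appendix A.2 proves it correct.

### 5.1 Checking Choice Coherence

Choice Coherence equates certain rational trace languages, and such equalities are undecidable in general. We weight the languages so that, if all the equalities hold together, every cut has weight exactly one.

Let $\Omega$ consist of all interactions and all send events of the protocol. Both endpoints are *active* in an interaction, and only the sender is active in a send. Let $\mathbb M$ be the trace monoid over $\Omega$ in which two letters commute when their active sets are disjoint.

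A cut of a path is spelled by a word over $\Omega$: keep each interaction that it contains entirely, keep the send of each that it contains in part, and delete the others. Two cuts are equal exactly when their words are equal in $\mathbb M$. Indeed, commutation preserves charts. Conversely, the chart determines which sends are received, and hence the subword in which each participant is active. These subwords determine the trace by the projection lemma [9].

We define a weighted automaton with states $(s,B)$, where $B\subseteq\mathcal P$ holds the participants that are idle from now on. The set $B$ plays the role of the blocked set in [18, 19]. States $(s,\mathcal P)$ are accepting and have no transitions. For $B\neq\mathcal P$, a protocol transition $s\xrightarrow{p\to q:m}t$ contributes the following.

| Case | Letter | Weight | Targets |
|---|---|---|---|
| $p,q\in B$ | $\varepsilon$ | $1/\mathrm{outdeg}(s)$ | $(t,B)$ |
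| $p\notin B,\ q\in B$ | the send | $1$ | $(t,B')$ for $B\subseteq B'\subseteq B\cup\{p\}$ |
| $p,q\notin B$ | the interaction | $1$ | $(t,B')$ for $B\subseteq B'\subseteq B\cup\{p,q\}$ |

A participant joins $B$ only on a letter in which it is active, and it is never active afterwards. Only events of members of $B$ are deleted. Thus the accepting paths from $(s,B)$ spell cuts of paths from $s$ whose idle set is exactly $B$. Every such cut arises, by letting each participant join $B$ at its last event.

For $v\in\mathbb M$, let $F_{s,B}(v)$ be the total weight of the accepting paths from $(s,B)$ that spell $v$. These series are effectively rational over $\mathbb Q$. To see this, discard the states that cannot reach acceptance, and let $U$ be the matrix of $\varepsilon$-weights. Its row sums are at most one, and every state has an $\varepsilon$-path to a zero row. So $\sum_n U^n=(\mathrm{Id}-U)^{-1}$, which lets us eliminate the $\varepsilon$-transitions.

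For a transition $x=(s\xrightarrow{p\to q:m}t)$ and a set $B\ni p$, put $G_{x,B}=F_{t,B}$ if $q\in B$, and $G_{x,B}=0$ otherwise. The support of $G_{x,B}$ consists of the cuts with idle set $B$ of paths beginning with $x$.

**Lemma 5.3.** *A protocol is choice coherent if and only if $G_{x,B}=G_{x',B}$ whenever $x,x'$ leave the same state and $B$ contains its sender.*

*Proof.* Choice Coherence says that the supports are equal, which gives one direction. For the other, assume Choice Coherence. It suffices to show that $F_{s,B}(v)>0$ implies $F_{s,B}(v)=1$. We use induction on the length of $v$, the empty case being immediate.

Let $v$ be nonempty with idle set $B$, and let $R=\{s: F_{s,B}(v)>0\}$.

Suppose that $s\in R$ has a sender $p\notin B$. An accepting path for $v$ must begin with the first letter of $v$ in which $p$ is active. This letter determines the next state $t$, the remaining trace $v'$, and its idle set $B'$. Therefore $F_{s,B}(v)=F_{t,B'}(v')=1$.

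Suppose instead that the sender of $s\in R$ lies in $B$. By Choice Coherence, every transition from $s$ yields an $\varepsilon$-transition whose target state lies in $R$. So $F_{s,B}(v)$ is the average of the values at these targets.

Every state of the second kind reaches one of the first kind by such transitions. Hence the maximum and the minimum of $F_{s,B}(v)$ over $R$ are both attained at states of the first kind, and both equal one. ∎

Varricchio [23], extending Harju and Karhumäki [15], proved that it is decidable whether two finite automata with rational weights define the same series over a given trace monoid. Lemma 5.3 requires finitely many such tests.

**Theorem 5.4.** *It is decidable whether a protocol has a deterministic implementation with arbitrary tags over p2p.*

## 6 Undecidability for finite data

Let $M$ be a deterministic Turing machine started on a blank one-way tape. We may assume that it never moves off the tape. We may also assume that, if it halts, it accepts or rejects after an even number of steps that is at least four.

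### 6.1 Logs

A *snapshot* of width $\ell$ is a word of length $\ell$ over a two-track alphabet $\Gamma$. The first track holds a configuration of $M$. The second holds a list of transitions, padded with blanks. Write $c\vdash c'$ if the two snapshots have equal width and $c'$ results from performing one transition and appending it to the list. An *initial* snapshot, of any width, has the initial configuration and an empty list.

A finite automaton reading $c$ and $c'$ in lockstep can check $c\vdash c'$. Each snapshot has at most one successor and, because of the list, at most one predecessor. Initial snapshots have no predecessor. Call a snapshot *genuine* if it is reachable from an initial one. Then

$$c\vdash c' \quad\text{implies}\quad (c \text{ is genuine}\iff c'\text{ is genuine}).\tag{1}$$

Let $\Sigma=\{\#,\square\}\cup(\{0,1,2,3\}\times\Gamma\times\Gamma)$. A *blank block* is a word in $\square^+$. For $c\vdash c'$, the *step block* with type $t$, origin $c$ and target $c'$ is

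$$(t,c[1],c'[1])\cdots(t,c[\ell],c'[\ell]).$$

A *log* is a sequence of blocks, each followed by $\#$, such that:

- the types of its step blocks spell a word in $0(12)^+3$;
- the first step block has an initial origin, and the last has an accepting target.

Consecutive step blocks need not fit together, so the logs form a regular language.

Let $A\subseteq\Sigma^2$ consist of all pairs of the forms

$$(\sigma,\sigma),\qquad ((0,\gamma,\gamma'),\square),\qquad(\square,(3,\gamma,\gamma')),\qquad((t',\gamma',\gamma''),(t,\gamma,\gamma')),$$

where $tt'\in\{01,12,21,23\}$. A pair of words $(x,y)$ is *compatible* if $|x|=|y|$ and $(x[i],y[i])\in A$ for all $i$.

**Lemma 6.1.** *Let $(x,y)$ be a compatible pair of distinct logs, with step blocks $x_0,\dots,x_m$ and $y_0,\dots,y_n$. Then $m=n$, and for each $i<n$ the origin of $x_{i+1}$ is the target of $y_i$.*

The proof is in Appendix A.3.

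**Lemma 6.2.** *If $M$ rejects, some finite automaton computes a bit $\kappa(x)$ such that, for every compatible pair of logs, $x=y$ if and only if $\kappa(x)=\kappa(y)$.*

*Proof.* Since $M$ halts, all sufficiently wide genuine snapshots arise from finitely many by padding. The genuine snapshots therefore form a regular language, and none of them is accepting.

Let $k(x)$ be the least $i$ such that the origin of $x_i$ is not genuine. By (1), $1\le k(x)\le m$. Its parity $\kappa(x)$ is computable by a finite automaton.

Suppose that $x\ne y$. By Lemma 6.1 and (1), for $i<m$ the origin of $x_{i+1}$ is genuine exactly when that of $y_i$ is. Hence $k(x)=k(y)+1$. ∎

### 6.2 The protocol

The protocol $\mathcal S_M$ has three *sources* $\mathsf a,\mathsf z,\mathsf b$ and three *observers* $\mathsf p,\mathsf q,\mathsf r$. It has one run $\rho(X,Z,Y)$ for each *input* $(X,Z,Y)\in\Sigma^*\times\{0,1\}^*\times\Sigma^*$.

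The sources take turns in the order $\mathsf a,\mathsf z,\mathsf b$:

- $\mathsf a$ sends the next letter of $X\cdot\mathsf{end}$ to $\mathsf r$ and then to $\mathsf p$;
- $\mathsf z$ sends the next letter of $Z\cdot\mathsf{end}$ to $\mathsf p$ and then to $\mathsf q$;
- $\mathsf b$ sends the next letter of $Y\cdot\mathsf{end}$ to $\mathsf q$ and then to $\mathsf r$.

A source that has sent $\mathsf{end}$ is skipped.

When $|X|=|Z|$, let $X[Z]$ be the subword of $X$ at the positions where $Z$ has a 1. Each observer performs a test on the two words it sees:

- $t_{\mathsf r}=1$ iff $(X,Y)$ is compatible;
- $t_{\mathsf p}=1$ iff $|X|=|Z|$ and $X[Z]$ is a log;
- $t_{\mathsf q}=1$ iff $|Y|=|Z|$ and $Y[Z]$ is a log.

Let $f(X,Z,Y)=1$ if all three tests succeed and $X[Z]=Y[Z]$, and let it be 0 otherwise. The run ends with two *verdicts* and an *answer*:

$$(\mathsf r\to\mathsf q:t_{\mathsf r})\ (\mathsf p\to\mathsf q:t_{\mathsf p})\ (\mathsf q\to\mathsf p:f(X,Z,Y)).$$

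A finite automaton reading the three words in lockstep computes all these bits. So $\mathcal S_M$ is a directed choice protocol, computable from $M$.

To present it as an HMSC, make each turn one node and the last three interactions another. Every node is connected, and any two nodes share an observer. Thus $\mathcal S_M$ is locally cooperative.

When $M$ accepts, no finite summaries of the views of $\mathsf p$ and $\mathsf r$ allow $\mathsf q$ to determine the answer.

**Lemma 6.3 (Indistinguishable inputs).** *Suppose that $M$ accepts, and let $g(X,Z)$ and $h(X,Y)$ be arbitrary functions with finite ranges. There are inputs $(X,Z,Y)$ and $(X',Z,Y)$, both passing all three tests, with*

$$g(X,Z)=g(X',Z),\quad h(X,Y)=h(X',Y),\quad f(X,Z,Y)=0,\quad f(X',Z,Y)=1.$$

*Proof.* Let $k$ bound the sizes of both ranges. Write the accepting computation as $c_0\vdash\dots\vdash c_L$, with a common width $\ell$. Let $b_i$ be the step block with origin $c_i$ and target $c_{i+1}$, the types being chosen to spell $0(12)^{(L-2)/2}3$.

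By Ramsey's theorem, there is a $K$ such that every $k$-coloring of the $L$-subsets of $\{1,\dots,K\}$ is constant on the $L$-subsets of some $(L+1)$-set. For an $L$-subset $J$, let $x_J$ be the log with $K$ blocks of width $\ell$ that has $b_0,\dots,b_{L-1}$ at the places in $J$ and blank blocks elsewhere. These logs have length $n=K(\ell+1)$. If $j_0<\dots<j_L$ and

$$J=\{j_0,\dots,j_{L-1}\},\qquad J'=\{j_1,\dots,j_L\},\tag{2}$$

then $x_J\ne x_{J'}$, and $(x_J,x_{J'})$ is compatible by the definition of $A$.

The multidimensional Hales–Jewett theorem [14] gives an $N$ with the following property. For every $k$-coloring of $A^N$ there is a word $\omega\in(A\cup\{\xi_1,\dots,\xi_n\})^N$, containing every variable $\xi_i$, whose instances over $A$ all have the same color.

View $A^N$ as the set of compatible pairs of length $N$, color it by $h$, and take such an $\omega$. Number the variables in order of first occurrence, and let $Z$ mark these first occurrences.

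For $x\in\Sigma^n$, obtain $\lambda(x)$ from $\omega$ by replacing each $\xi_i$ with $x[i]$ and each pair with its first component. Define $\mu(x)$ likewise, using second components. Then $\lambda(x)[Z]=\mu(x)[Z]=x$. Whenever $(x,y)$ is compatible, $(\lambda(x),\mu(y))$ is an instance of $\omega$. All such pairs are therefore compatible and have the same value under $h$.

Now color each $L$-subset $J$ by $g(\lambda(x_J),Z)$. There are sets $J,J'$ as in (2) with the same color. Take

$$X=\lambda(x_J),\qquad X'=\lambda(x_{J'}),\qquad Y=\mu(x_{J'}).$$

Both $(x_J,x_{J'})$ and $(x_{J'},x_{J'})$ are compatible pairs of logs, so all the claims follow. ∎

### 6.3 One bit or infinitely many

**Theorem 6.4.** *Over every orderly network, the following hold.*

1. *If $M$ rejects, $\mathcal S_M$ has a deterministic finite-state implementation with local acceptance. Its only control data is one bit on the verdict of $\mathsf p$.*
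2. *If $M$ accepts, $\mathcal S_M$ has no implementation with finitely many tags. This remains true with nondeterminism, infinitely many states, global acceptance and finitely many initial tuples.*

*Proof of (1).* Each source chooses its word freely. Each observer reads its two streams in protocol order and evaluates its test. Participant $\mathsf p$ tags its verdict with $\kappa(X[Z])$, or with 0 if its test fails, and then accepts either answer. All other tags are 0. Participant $\mathsf q$ answers 1 exactly when all tests succeed and the bit it received equals $\kappa(Y[Z])$. By Lemma 6.2, this answer is $f(X,Z,Y)$. A local state is final when its participant has finished.

Each input thus determines a tagged run, which is executable by N1. Conversely, take any execution $w$, and choose an input that extends what the sources have sent in $w$. By N2, the observers have read prefixes of the streams of this input. Their actions are determined by what they read, so any verdicts in $w$ are those of the tagged run, and then so is any answer.

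Hence $w$ agrees with that tagged run. By N3 it extends to a complete execution. If $w$ is already complete, it has the chart of the whole run.

*Proof of (2).* Suppose that an implementation with a finite tag set $D$ exists.

Say that a word $W$ is *available* to a source at $\iota\in I$ if the source has a path from its state in $\iota$ whose erased label is its entire part for $W$. Fix one such path for each source, each $\iota$ and each available word.

Suppose that $X,Z,Y$ are available at $\iota$. Apply Lemma 4.3 repeatedly along $\rho(X,Z,Y)$, letting the sources follow their fixed paths. The last three interactions involve no choice in the protocol. We obtain an execution from $\iota$ on the split of a tagged version of $\rho(X,Z,Y)$. Call such an execution *standard*.

Define $g_\iota(X,Z)\subseteq\{0,1\}\times D$ as follows. It is empty unless $X$ and $Z$ are available at $\iota$. Otherwise, their fixed paths determine a sequence of tagged receptions of $\mathsf p$, in protocol order. Then $g_\iota(X,Z)$ is the set of tagged verdicts that $\mathsf p$ can send after some path from $\iota_{\mathsf p}$ with that label. Define $h_\iota(X,Y)$ in the same way for $\mathsf r$.

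The functions $g=(g_\iota)_{\iota\in I}$ and $h=(h_\iota)_{\iota\in I}$ have finite ranges. Take $X,X',Z,Y$ from Lemma 6.3.

By fidelity, $X',Z,Y$ are available at some common $\iota$. In a standard execution $E'$ for this input, $\mathsf q$ receives tagged verdicts $u\in h_\iota(X',Y)$ and $v\in g_\iota(X',Z)$, and answers 1. By the choice of inputs, $u\in h_\iota(X,Y)$ and $v\in g_\iota(X,Z)$. In particular, $X$ is available at $\iota$.

Stop $E'$ just before the answer. Replace the path of $\mathsf a$ by its fixed path for $X$. Replace the paths of $\mathsf r$ and $\mathsf p$ by paths witnessing $u\in h_\iota(X,Y)$ and $v\in g_\iota(X,Z)$. By N1, the result is an execution on the split of a tagged version of $\rho(X,Z,Y)$ without its last interaction.

The path of $\mathsf q$ is unchanged, so $\mathsf q$ can still answer 1. The protocol permits only 0, which contradicts Lemma 4.3(2). ∎

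The machines that accept the blank tape are recursively inseparable from those that reject it. This gives our main result.

**Corollary 6.5.** *Fix an orderly network. Implementability with finitely many tags is undecidable for locally cooperative, directed choice protocols with six participants. This holds whether or not implementations must be finite-state, deterministic or locally accepting. It also holds for each fixed tag set with at least two elements.*

## 7 Deadlocks and guesses

If deadlocks are allowed, every locally cooperative HMSC has a nondeterministic finite-state implementation with finitely many tags [13]. One cannot decide whether the nondeterminism is needed.

**Corollary 7.1.** *For the protocols and networks of Corollary 6.5, it is undecidable whether some deterministic finite-state system with finitely many tags satisfies fidelity.*

*Proof.* By Theorem 6.4(1), it suffices to exclude such a system when $M$ accepts. Every input has a complete execution, and its local paths are unique. The path of each source depends only on its own word.

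Let $g(X,Z)$ record the last state of $\mathsf a$, the tagged verdict of $\mathsf p$, and the state of $\mathsf p$ after that verdict. Let $h(X,Y)$ record the tagged verdict and the last state of $\mathsf r$.

Apply Lemma 6.3 and take the execution for $(X',Z,Y)$. Replace the paths of $\mathsf a$ and $\mathsf r$, and that of $\mathsf p$ up to and including its verdict, by those for $(X,Z,Y)$. The final tuple is unchanged. By N1 we obtain a complete execution with input $(X,Z,Y)$ and answer 1, violating fidelity. ∎

Determinism is also essential in Theorem 5.4.

**Theorem 7.2.** *Over every orderly network, implementability by nondeterministic systems with arbitrary tags is undecidable for directed choice protocols with four participants.*

In the proof, given in Appendix A.4, an initial guess lets two participants agree on a solution of an infinite system of parity equations. Each must then reveal a part of that solution without further communication.

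## 8 Related Work

*Implementability without control data.* Lohrey [20] proved that deadlock-free realizability is undecidable for unrestricted HMSCs and EXPSPACE-complete for globally cooperative ones. Li, Stutz, Wies and Zufferey [18] introduced the coherence conditions for p2p, and Li and Wies [19] made them parametric in the network. We take from these two papers the comparison of pairs of histories, canonical implementations, blocked sets and synchronous witnesses. Corollary 6.5 shows that one bit of control data destroys decidability even on the intersection of their class with Lohrey's.

*Implementability with control data.* The closest earlier results are the constructions of [3, 8, 13]. Corollary 6.5 implies that no decidable criterion can extend them to an exact one on locally cooperative HMSCs. Deterministic implementations exist for regular languages of charts [16], but not for all existentially bounded ones [12]. Corollary 7.1 shows that this boundary is undecidable. Abdallah, Hélouët and Jard [1] use unbounded stamps to implement local-choice HMSCs. Theorem 5.2 gives an exact criterion for sender-driven protocols, whose choices need not be local in that sense.

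*Proof techniques.* Recording transitions to make a machine reversible is Bennett's device [4]. Barceló, Figueira and Morvan [2] use reachable configurations of reversible machines to prove regular 2-colorability of automatic graphs undecidable, and Lemma 6.2 is in that spirit. The pairs in (2) are edges of the shift graphs of Erdős and Hajnal [10]. Ramsey arguments for observers with overlapping views go back to Chandra, Furst and Lipton [6], and the Hales–Jewett theorem is used for this purpose in [7].

A recent preprint of Yaghoubi and Filasto [24] connects communication complexity with relational structures and contains an undecidability result. We have not compared it in detail with Lemmas 6.2 and 6.3, and we claim no priority for those lemmas in isolation.

Theorem 7.2 combines independently informed participants, as in Pnueli and Rosner [21], with Tseitin's parity equations [22]. The argument for Theorem 6.4(1) is the familiar determinacy argument for Kahn networks [17].

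## 9 Conclusion

Implementability of sender-driven protocols is decidable when messages carry no control data, and again when they carry their senders' whole histories. For every finite tag set with at least two elements it is undecidable, as is the existence of a suitable finite tag set.

Our results do not cover mailbox or bag networks, which violate N3 and N2 respectively. We also do not know whether six participants are necessary in Corollary 6.5.

## A Appendix

### A.1 Proof of Lemma 3.3

Properties N1 and N2 are immediate. For N3, let $w$ be compliant and agree with $\beta$. Let $e$ be the first event of $\mathrm{split}(\beta)$ missing from $w$. It is the next event of its participant, and all earlier interactions of $\beta$ have been completed.

The queue used by $e$ has one writer, so it is filled in the order of $\beta$. If $e$ is a send, that queue is empty. If $e$ is a reception, its message is at the head. In both cases $we$ is compliant and agrees with $\beta$. Repeat until no event is missing. ∎

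### A.2 Sufficiency in Theorem 5.2

Assume Choice Coherence. Call a cut $v$ and a word $\beta$ of interactions *consistent* if, for each participant, one of its two sequences of sends, in $v$ and in $\beta$, is a prefix of the other.

**Lemma A.1.** *Let $v$ be a cut of a run, and let $\beta$ label a path from the initial state. If they are consistent, then $v$ is a cut of a run extending $\beta$. In particular, if $\beta$ is a run, then $v$ is a cut of $\beta$.*

*Proof.* Among the runs having $v$ as a cut, choose $\rho$ with the longest common prefix $\gamma$ with $\beta$. Suppose that $\gamma\neq\beta$. Then $\rho$ and $\beta$ continue with distinct transitions $x$ and $x'$ that have the same sender $p$.

By consistency, $v$ does not contain the send of $x$. The part of $v$ beyond $\gamma$ is therefore a cut of the rest of $\rho$ in which $p$ is idle. By Choice Coherence, it is a cut of a path $x'\gamma'$, which we may take to end in a final state. Then $v$ is a cut of $\gamma x'\gamma'$, contradicting the choice of $\rho$. ∎

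*The canonical system.* For a run $\rho$, define $\hat\rho$ from left to right by tagging each message with the sequence of earlier tagged events of its sender. The states of $T_p$ are the *histories* of $p$, that is, the prefixes of the words $\mathrm{split}(\hat\rho)|_p$. Transitions append one event, and the whole words are final. This system is deterministic and locally accepting.

We use two observations.

- If the erasure of an execution agrees with $\rho$, then the execution agrees with $\hat\rho$. This follows by induction on the execution, using N2 for receptions.
- A history $h$ determines the least cut $\mathrm{past}(h)$ that contains its events, independently of the run in which it occurs. Indeed, each reception in $h$ records the sender's history at the matching send, and $\mathrm{past}(h)$ is obtained by collecting these histories and sends recursively.

*Every execution agrees with some $\hat\rho$.* We use induction. Let $w$ agree with $\hat\rho$, let $u$ be its erased chart, and extend it by an event $e$ of $p$. Put $h=w|_p$ and $v=\mathrm{past}(he)$. Then $v$ is a cut of some run.

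The cut $v$ without $e$ is contained in $u$. It consists of $\mathrm{past}(h)$ together with, if $e$ is a reception, the past of the matching send, and that send occurs in $w$.

If $e$ is a reception, every send of $v$ lies in $u$, so $v$ is consistent with $\rho$. By Lemma A.1 it is a cut of $\rho$. Hence $we$ agrees with $\hat\rho$.

Suppose that $e$ is a send. Then $p$ has a send in $\rho$ beyond those of $h$. Otherwise Lemma A.1 would make $v$ a cut of $\rho$, which is impossible. Let $\beta$ be the prefix of $\rho$ before the first such send. We apply Lemma A.1 three times.

1. The cut $v$ is consistent with $\beta$, so it is a cut of a run extending $\beta$. The state after $\beta$ has sender $p$, so that run continues with the interaction $x$ whose send is the erasure of $e$.
2. The cut $u$ is consistent with $\beta x$, so it is a cut of a run $\rho'$ extending $\beta x$.
3. The cut $v$ is consistent with $\rho'$, so it is a cut of $\rho'$.

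Thus $we$ agrees with $\hat\rho'$, which finishes the induction.

*Correctness.* Each $\mathrm{split}(\hat\rho)$ is a complete execution, and N3 now gives deadlock freedom. It remains to show that a complete execution $w$ that agrees with $\hat\rho$ contains all of its events.

Suppose not. Since all messages of $w$ are received, the first missing event is a send $e$, say of $p$. The history $h=w|_p$ is final, so it is the whole part of $p$ in some $\hat\rho'$. The cut $\mathrm{past}(he)$ is consistent with $\rho'$, and hence is a cut of $\rho'$ by Lemma A.1. But it has more events of $p$ than $\rho'$ does, a contradiction. ∎

### A.3 Proof of Lemma 6.1

The letter $\#$ is related only to itself, so the blocks of $x$ and $y$ are aligned. Ignore the places where both are blank. The types of $x_i$ and $y_i$ have the parity of $i$. Each remaining place therefore holds one of the following:

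- **(a)** $x_0$ against a blank block;
- **(b)** equal blocks $x_i=y_j$, with $i\equiv j \pmod 2$;
- **(c)** blocks $x_i,y_j$ with $i\not\equiv j\pmod 2$, where the origin of $x_i$ is the target of $y_j$;
- **(d)** a blank block against $y_n$.

Neither $y_0$ nor $x_m$ can face a blank block. So (a) can occur only at the first place, and (d) only at the last.

If (a) does not occur, each $x_i$ faces $y_i$, and the two are equal by parity. Then $y_m$ has type 3, so $m=n$ and $x=y$, contrary to assumption.

Hence (a) occurs. Each $x_{i+1}$ faces $y_i$, and this is case (c) by parity. The block $y_{m-1}$ has type 2, so $y$ has further step blocks. These face blank blocks, so by (d) there is exactly one. Thus $n=m$. ∎

### A.4 Proof of Theorem 7.2

*The equations.* Use snapshots of unrestricted width, with trailing blanks removed. There is now one initial snapshot $c_0$. The components of $\vdash$ are paths, and that of $c_0$ is finite exactly when $M$ halts.

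Let $H$ have vertices $(c,i)$ for $1\le i\le4$, encoded as words $i\,c$. Join $(c,i)$ to $(c,j)$ for $i\neq j$, and to $(c',i)$ for $c\vdash c'$. Each component remains connected after any two vertices are deleted. Treat all other words as isolated vertices.

Give $(c_0,1)$ charge 1 and every other vertex charge 0. A *local solution* at a vertex assigns bits to its edges that sum to its charge modulo 2. A *global solution* assigns bits to all edges and is a local solution everywhere.

A finite connected graph has a global solution exactly when its total charge is even. Necessity follows by summing the equations, and sufficiency by solving along a spanning tree. An infinite, connected, locally finite graph always has one. Indeed, any finite set of its equations can be solved in a finite connected subgraph with a spare vertex, and compactness applies.

*The protocol.* First $\mathsf p$ sends $\mathsf{start}$ to $\mathsf q$. Next, taking turns as in §6.2, $\mathsf a$ streams a word $x$ to $\mathsf p$ and $\mathsf b$ streams a word $y$ to $\mathsf q$. Then $\mathsf p$ sends $\mathsf a$ any local solution at $x$. Finally, $\mathsf q$ sends $\mathsf b$ any local solution at $y$ that agrees with it on shared edges.

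The last move always exists. Either $x=y$, or the two vertices share at most one edge, and non-isolated vertices have degree at least three.

Edges at a vertex can be named by an index $j$, or as forward or backward, so finitely many message values suffice. A finite automaton reading $x$ and $y$ in lockstep can determine their charges, which edges exist, and which are shared. We thus have a finite directed choice protocol. We show that it is implementable exactly when $M$ does not halt.

*Suppose that it is implementable.* Fix an execution of the first interaction. Since $|I|=1$, fidelity provides each source with a path sending each word. Fix one for each.

By Lemma 4.3, for every $x$, participant $\mathsf p$ has a continuation that reads the fixed stream for $x$ and then sends a local solution. Fix one, and call its solution $\alpha_x$. Fix a continuation of $\mathsf q$ and its solution $\beta_y$ likewise.

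For any $x$ and $y$, these paths combine into a synchronous execution up to the end of the streams. Applying Lemma 4.3 to the two remaining sends shows that $\alpha_x$ and $\beta_y$ agree on shared edges. Taking $x=y$ gives $\alpha_x=\beta_x$, so these assignments form a global solution. The component of $(c_0,1)$ is therefore infinite, and $M$ does not halt.

*Suppose that $M$ does not halt.* The two local solutions in any run extend to a global one. To see this, delete $x$ and $y$, and add the chosen edge bits to the charges of their remaining neighbors. Every component that does not vanish stays connected. Infinite components stay infinite, and finite ones keep their even total charge.

Enumerate the runs, and fix such a global solution $\sigma_j$ for the $j$th. Let $\mathsf p$ guess $j$ and attach it to $\mathsf{start}$. Both $\mathsf p$ and $\mathsf q$ store their streams and answer according to $\sigma_j$. Every run is produced in this way. As in Theorem 6.4(1), N2 shows that every execution agrees with one of the resulting tagged runs, and N3 gives deadlock freedom. ∎

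### A.5 The definition of Li and Wies

In [19], deadlock freedom only forbids incomplete executions that cannot move. Fidelity there also covers infinite executions. For our protocols, it requires them to be exactly the infinite words all of whose prefixes extend to compliant words with the chart of a run. Theorem 6.4 also holds under this definition, with tags erased, for the unbounded p2p and senderbox networks.

For part (1), the erased executions of our system are exactly the compliant words that agree with a run, and they determine their tags. The infinite executions are therefore the required ones.

For part (2), every finite execution extends to a complete or an infinite one, so its erasure agrees with a run. By Lemma 3.1, this suffices for the final contradiction.

To obtain a standard execution, first let the three sources finish their fixed paths. Every extension then agrees with $\rho(X,Z,Y)$ after erasure, so extensions have bounded length, and a maximal one is complete. By N2 its chart is that of a tagged version of $\rho(X,Z,Y)$. By N1 its local paths can be replayed in synchronous order. The rest of the proof is unchanged. ∎
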